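\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,mathrsfs,a4wide}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\phi}{\varphi}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\spa}{\operatorname{span}}

\title[Total mass and a weak$^*$-topological dichotomy]{Total mass and the
  weak$^*$-topological dichotomy\\ of Kania, Koszmider and Laustsen}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Kania, Koszmider and Laustsen proved that a weakly$^*$ compact set of
  measures on the space~$[0,\omega_1)$ of countable ordinals is uniformly
  Eberlein compact unless it contains a copy of~$[0,\omega_1]$ of a
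  prescribed form. We give a short, elementary proof by showing that the
  outcome depends only on whether the total mass is weakly$^*$ continuous
  on the set. One closing-off lemma handles both cases, and neither
  stationary sets nor $\Delta$-systems appear.

  The same lemma leads to their eight descriptions of the Loy--Willis
  ideal. We also obtain their dichotomy for quotients
  of~$C_0[0,\omega_1)$, with Hilbert-generated spaces in place of
  subspaces of such spaces.
\end{abstract}

\maketitle

\section{Introduction and statement of main results}
\noindent
The purpose of this paper is to simplify the proofs of the principal
results of Kania, Koszmider and Laustsen~\cite{KKL}. They concern the
Banach space
\[ X = C_0[0,\omega_1) \]
of continuous, eventually vanishing, scalar-valued functions on the
countable ordinals, whose dual consists of the measures
$\mu=\sum_{\alpha<\omega_1}\mu(\{\alpha\})\delta_\alpha$ with absolutely
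summable coefficients.

Alspach and Benyamini~\cite{AB} proved that~$X$ is primary, and observed
that an operator on~$X$ acts as a scalar on a closed, unbounded set of
ordinals. Loy and Willis~\cite{LW} discovered an ideal~$\mathscr{M}$ of
codimension one in the algebra~$\mathscr{B}(X)$ of operators on~$X$, and
Kania and Laustsen~\cite{KL} showed that there is no other maximal ideal.
In~\cite{KKL}, results of this kind are derived from a dichotomy for
weakly$^*$ compact subsets of~$X^*$. We need the following terminology to
state it and its consequences.
\begin{itemize}
\item A \emph{club} is a closed, unbounded subset of~$[0,\omega_1)$.
\item The \emph{uniformly Eberlein compact} spaces are the homeomorphic
  copies of weakly compact subsets of Hilbert spaces.
\item A Banach space is \emph{Hilbert-generated} if some operator from a
  Hilbert space into it has dense range, and \emph{weakly compactly
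  generated} if it is the closed span of a weakly compact set.
\item The \emph{total mass} of $\mu\in X^*$ is $m(\mu)=\mu([0,\omega_1))$.
\end{itemize}
Section~\ref{sec:prelim} collects the standard facts that we use, and in
Section~\ref{sec:dichotomy} we prove the dichotomy \cite[Theorem~1.1]{KKL}.
The last sentence of the statement below is our addition, and it is what
makes the proof short.

\begin{theorem}[Topological Dichotomy]\label{thm:dichotomy}
  Let $K\subseteq X^*$ be weakly$^*$ compact. Then one, and only one, of
  the following statements is true:
  \begin{enumerate}
  \item[\textup{(I)}] $K$ is uniformly Eberlein compact;
  \item[\textup{(II)}] for some $\rho\in X^*$, some scalar $\lambda\ne0$
    and some club~$D$, the set
    \[ \{\rho+\lambda\delta_\alpha:\alpha\in D\}\cup\{\rho\} \]
    is contained in~$K$ and is homeomorphic to~$[0,\omega_1]$.
  \end{enumerate}
  Moreover, \textup{(I)} holds precisely when $m|_K$ is weakly$^*$
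  continuous, and in~\textup{(II)} one may take~$\rho$ to be any point of
  discontinuity of~$m|_K$.
\end{theorem}

The original proof, the only one that we know of, asks instead whether
the ordinals~$\alpha$ with $\mu([\alpha,\omega_1))\ne0$ for some
$\mu\in K$ form a stationary set. If not, a separating family of open sets
is built, and a characterization of uniform Eberlein compactness due to
Benyamini, Rudin and Wage~\cite{BRW} and Benyamini and Starbird~\cite{BS}
is applied. If so, $\rho$ and~$\lambda$ are extracted by means of the
Pressing Down Lemma, finitely supported approximations, the
$\Delta$-system Lemma, repeated refinement of uncountable sets and the
sequential compactness of the dual ball. We use none of these tools. A
discontinuity of~$m|_K$ supplies $\rho$ and~$\lambda$ at the outset, while
continuity of~$m|_K$ yields an explicit linear embedding of~$K$ in a
Hilbert space.

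Section~\ref{sec:operators} contains the applications to operators. The
first one sharpens \cite[Theorem~1.2]{KKL}, where the Hilbert-generated
spaces below are only asserted to embed in such spaces.

\begin{theorem}[Operator-theoretic Dichotomy]\label{thm:quotient}
  Let $T$ be an operator from~$X$ onto a Banach space~$Y$. Then one, and
  only one, of the following statements is true:
  \begin{enumerate}
  \item[\textup{(I)}] $Y$ is Hilbert-generated;
  \item[\textup{(II)}] the identity operator~$I_X$ factors through~$T$,
    and $Y\cong X\oplus Z$ for some Hilbert-generated space~$Z$.
  \end{enumerate}
  In case~\textup{(II)}, $Y$ embeds in no weakly compactly generated space.
\end{theorem}

The next result is \cite[Theorem~1.3]{KKL}; its substance is due to
Alspach and Benyamini \cite[p.~76]{AB}. We prove it directly, without
passing through Theorem~\ref{thm:dichotomy}.

\begin{theorem}\label{thm:character}
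  To each $T\in\mathscr{B}(X)$ there corresponds exactly one
  scalar~$\phi(T)$ such that $T^*\delta_\alpha=\phi(T)\delta_\alpha$ for
  all~$\alpha$ in some club. The mapping~$\phi$ is a character
  on~$\mathscr{B}(X)$.
\end{theorem}

Finally we recover the main operator-theoretic result of~\cite{KKL}, which
is Theorem~1.4 there. Let $L_0$ be the topological disjoint union of the
intervals~$[0,\alpha]$ for $\alpha<\omega_1$, and write
$T_{\alpha,\alpha}=(T^*\delta_\alpha)(\{\alpha\})$.

\begin{theorem}\label{thm:ideal}
  For $T\in\mathscr{B}(X)$, each of the following conditions implies all
  the others:
  \begin{enumerate}
  \item[\textup{(a)}] $T\in\mathscr{M};$
  \item[\textup{(b)}] $T_{\alpha,\alpha}=0$ for all~$\alpha$ in some club;
  \item[\textup{(c)}] $\phi(T)=0;$
  \item[\textup{(d)}] $T$ factors through~$C_0(L_0);$
  \item[\textup{(e)}] $T[X]$ lies in a Hilbert-generated subspace of~$X;$
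  \item[\textup{(f)}] $T[X]$ lies in a weakly compactly generated subspace
    of~$X;$
  \item[\textup{(g)}] $T$ is not bounded below on any subspace isomorphic
    to~$X;$
  \item[\textup{(h)}] $I_X$ does not factor through~$T$.
  \end{enumerate}
\end{theorem}

Several ingredients of our arguments have precedents. The club on which
the tails of all measures in~$K$ vanish comes from~\cite{KKL}, as does the
idea of producing $\rho+\lambda\delta_\alpha$ as a limit of measures whose
mass slides up to~$\alpha$. Copies of~$[0,\omega_1]$ were found earlier in
non-Corson Valdivia compacta by Deville and Godefroy~\cite{DG}, and in
non-Corson continuous images of Valdivia compacta by
Kalenda~\cite{Kalenda}; Proposition~\ref{prop:disc} is in the spirit of
their results. Total masses and closing off are also used to confine
measures to blocks by Russo and Somaglia \cite[Section~3]{RS}, who follow
Alexandrov and Plichko, in a problem about Markushevich bases. What we
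contribute is the continuity criterion and the resulting proofs of
Propositions~\ref{prop:disc} and~\ref{prop:cont}.

\section{Preliminaries}\label{sec:prelim}

\subsection*{General conventions}
The scalar field~$\K$ may be real or complex, operators are bounded and
linear, and $B_Y$ is the closed unit ball of~$Y$. Ordinals other
than~$\omega_1$ are countable. Dual spaces carry the weak$^*$ topology.

By a theorem of Rudin~\cite{Rudin}, $X^*=\ell_1(\omega_1)$ in the manner
described above. In particular, each $\mu\in X^*$ is concentrated on a
bounded set of ordinals. The indicator functions~$\one_{[0,\xi]}$ span a
dense subspace of~$X$. Hence the numbers~$\mu([0,\xi])$ determine~$\mu$,
and for a bounded net~$(\mu_j)$ in~$X^*$,
\begin{equation}\label{eq:conv}
  \mu_j\to\mu\quad\Longleftrightarrow\quad
  \mu_j([0,\xi])\to\mu([0,\xi])\ \text{ for each }\xi<\omega_1.
\end{equation}
The mapping $\alpha\mapsto\delta_\alpha$ is continuous, and
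$\delta_\alpha\to0$ as $\alpha\to\omega_1$. On the other hand, evaluation
at~$\one_{[0,\sup A]}$ shows that
\begin{equation}\label{eq:countable}
  0\notin\overline{\{\delta_\alpha:\alpha\in A\}}\qquad
  (A\subseteq[0,\omega_1)\text{ countable}).
\end{equation}

\subsection*{Club subsets}
Two clubs intersect in a club. If $D$ is a club, then its increasing
enumeration is a homeomorphism of~$[0,\omega_1)$ onto~$D$, and it extends
to a homeomorphism of~$[0,\omega_1]$ onto $D\cup\{\omega_1\}$.

For $\beta\le\omega_1$, let $\F(\beta)$ be the family of non-empty, finite
subsets of~$[0,\beta)$, directed by inclusion. If $\beta$ is an infinite
limit ordinal, then, as $F$ runs through~$\F(\beta)$, we have
$|F|\to\infty$ and $\max F\to\beta$, and each $\xi<\beta$ eventually
belongs to~$F$. The following standard closing-off lemma is the source of
all our clubs.

\begin{lemma}\label{lem:closing}
  For each mapping $h\colon\F(\omega_1)\to[0,\omega_1)$, the set~$D_h$ of
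  infinite limit ordinals $\beta<\omega_1$ such that $h(F)<\beta$ for all
  $F\in\F(\beta)$ is a club.
\end{lemma}
\begin{proof}
  If $\beta$ is a limit of smaller members of~$D_h$, then each
  $F\in\F(\beta)$ lies below one of them, so $\beta\in D_h$. Given
  $\beta_1$, choose $\beta_{n+1}>\beta_n$ above the countably many
  ordinals~$h(F)$ with $F\in\F(\beta_n)$. Then $\sup_n\beta_n\in D_h$.
\end{proof}

\subsection*{Countable tightness}
To see that our alternatives exclude each other, we use a classical
observation of Kaplansky, whose proof we recall.

\begin{lemma}\label{lem:kaplansky}
  Let $W$ be a compact space. If $f\in C(W)$ belongs to the pointwise
  closure of a set $A\subseteq C(W)$, then it belongs to the pointwise
  closure of a countable subset of~$A$.
\end{lemma}
\begin{proof}
  For each $n\in\N$, the open sets
  $\{w\in W^n:\max_i|g(w_i)-f(w_i)|<1/n\}$, where $g\in A$, cover~$W^n$.
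  Select finitely many~$g$ that suffice, and take the union over~$n$.
\end{proof}

\subsection*{The Loy--Willis ideal}
Loy and Willis~\cite{LW} showed that the operators~$T$ on~$C[0,\omega_1]$
for which $\alpha\mapsto(T^*\delta_\alpha)(\{\omega_1\})$ is continuous
at~$\omega_1$ form a two-sided ideal of codimension one. Any isomorphism
of~$C[0,\omega_1]$ onto~$X$ carries it to the same ideal~$\mathscr{M}$
of~$\mathscr{B}(X)$. We need to know only that $\mathscr{M}$ is an ideal
of codimension one, and only for condition~(a) of Theorem~\ref{thm:ideal}.

\section{The proof of Theorem~\ref{thm:dichotomy}}\label{sec:dichotomy}
\noindent
Throughout this section, $K$ is a non-empty, weakly$^*$ compact, and hence
bounded, subset of~$X^*$. (The theorem is trivial for the empty set.)

\begin{proposition}\label{prop:disc}
  Suppose that $m|_K$ is discontinuous at $\rho\in K$. Then there are a
  scalar $\lambda\ne0$ and a club~$D$ such that
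  $\rho+\lambda\delta_\beta\in K$ for each $\beta\in D$.
\end{proposition}
\begin{proof}
  Since $m$ is bounded on~$K$, there is a net in $K-\rho$ which converges
  to~$0$ and along which~$m$ converges to some $\lambda\ne0$. For each
  $F\in\F(\omega_1)$, we can therefore choose $\nu_F\in K-\rho$ with
  \[ \bigl|m(\nu_F)-\lambda\bigr|<\frac1{|F|}\qquad\text{and}\qquad
     \bigl|\nu_F([0,\xi])\bigr|<\frac1{|F|}\quad(\xi\in F). \]
  Take $h(F)<\omega_1$ such that $\nu_F$ is concentrated on~$[0,h(F)]$,
  and let $\beta\in D=D_h$. The members of the net
  $(\nu_F)_{F\in\F(\beta)}$ are all concentrated on~$[0,\beta)$, so along
  this net
  \[ \nu_F([0,\xi])\to0\quad(\xi<\beta)\qquad\text{and}\qquad
     \nu_F([0,\xi])=m(\nu_F)\to\lambda\quad(\xi\ge\beta). \]
  By~\eqref{eq:conv}, this says that $\nu_F\to\lambda\delta_\beta$. As $K$
  is closed, $\rho+\lambda\delta_\beta\in K$.
\end{proof}

\begin{proposition}\label{prop:cont}
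  Suppose that $m|_K$ is continuous. Then there is a bounded, linear
  injection~$J$ of~$\spa K$ into a Hilbert space such that $J|_K$ is
  weak$^*$-to-weak continuous.
\end{proposition}
\begin{proof}
  By hypothesis, the tails
  \[ t_\xi(\mu)=\mu((\xi,\omega_1))=m(\mu)-\mu([0,\xi])\qquad
     (\xi<\omega_1) \]
  are continuous functions of $\mu\in K$. For each fixed~$\mu$, they vanish
  for all large~$\xi$. Thus, given $F\in\F(\omega_1)$, the relatively open
  sets $\{\mu\in K:|t_\xi(\mu)|<1/|F|\}$ with $\xi\ge\max F$ cover~$K$.
  Let $h(F)$ be the largest index in a finite subcover, and set $D=D_h$.

  Let $\beta\in D$ and $\mu\in K$. For each $F\in\F(\beta)$, there is
  $\xi_F\in[\max F,\beta)$ such that $|t_{\xi_F}(\mu)|<1/|F|$. Since
  $\xi_F\to\beta$ and the coefficients of~$\mu$ are absolutely summable,
  \begin{equation}\label{eq:tails}
    \mu([\beta,\omega_1))=\lim_{F\in\F(\beta)}t_{\xi_F}(\mu)=0.
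  \end{equation}
  By linearity, $\mu([\beta,\omega_1))=0$ for all $\beta\in D$ and
  $\mu\in\spa K$.

  Now partition~$[0,\omega_1)$ into the countable, possibly empty, intervals
  \[ A_\beta=\bigl\{\xi:\min(D\cap(\xi,\omega_1))=\beta\bigr\}\qquad
     (\beta\in D), \]
  and choose weights $w_\xi>0$ such that $\sum_{\xi\in A_\beta}w_\xi\le1$
  for each $\beta\in D$. Let $\mu\in\spa K$. If $\xi\in A_\beta$, then
  $(\xi,\beta)\subseteq A_\beta$, and $t_\xi(\mu)=\mu((\xi,\beta))$
  by~\eqref{eq:tails}. Hence
  \[ \sum_{\xi<\omega_1}w_\xi|t_\xi(\mu)|\le
     \sum_{\beta\in D}|\mu|(A_\beta)=\|\mu\|, \]
  and so
  \[ J\mu=\bigl(m(\mu),(w_\xi t_\xi(\mu))_{\xi<\omega_1}\bigr) \]
  defines a bounded, linear mapping of~$\spa K$ into the Hilbert space
  $\K\oplus_2\ell_2(\omega_1)$. It is injective because $J\mu$ determines
  every~$\mu([0,\xi])$. Its restriction to~$K$ is bounded and has
  continuous coordinates, and is therefore weak$^*$-to-weak continuous.
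\end{proof}

\begin{proof}[Proof of Theorem~{\normalfont\ref{thm:dichotomy}}]
  If $m|_K$ is continuous, then Proposition~\ref{prop:cont} gives a
  continuous injection of the compact space~$K$ into a Hilbert space with
  its weak topology, so (I) holds.

  If $m|_K$ is discontinuous at~$\rho$, take $\lambda$ and~$D$ from
  Proposition~\ref{prop:disc}. Sending $\alpha\in D$ to
  $\rho+\lambda\delta_\alpha$ and $\omega_1$ to~$\rho$ defines a
  continuous injection of $D\cup\{\omega_1\}$ into~$K$, so (II) holds.

  Finally, under~(II), the point~$\rho$ lies in the closure of
  $\{\rho+\lambda\delta_\alpha:\alpha\in D\}$, but not in the closure of
  any countable subset of it, by~\eqref{eq:countable}. This cannot happen
  in the weak topology of a Hilbert space~$H$, by
  Lemma~\ref{lem:kaplansky} with $W=B_{H^*}$. Thus (II) excludes~(I).
\end{proof}

\section{Operator theory on $C_0[0,\omega_1)$}\label{sec:operators}
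\noindent
We begin with two known lemmas, which we prove for completeness. The
construction in the first goes back to \cite[Lemma~1.1]{AB}; see also
\cite[Section~2]{KKL}.

\begin{lemma}\label{lem:club}
  \textup{(i)} The space $C_0(L_0)$ is Hilbert-generated.

  \textup{(ii)} Let $D$ be a club with increasing enumeration~$\psi$, and
  define $R_D\in\mathscr{B}(X)$ by $R_Df=f\circ\psi$. Then $R_DE_D=I_X$
  for some $E_D\in\mathscr{B}(X)$, and $\ker R_D=\{f\in X:f|_D=0\}$ is
  isomorphic to a complemented subspace of~$C_0(L_0)$.
\end{lemma}
\begin{proof}
  (i). The space $C_0(L_0)$ is the $c_0$-sum of the separable
  spaces~$C[0,\beta]$, $\beta<\omega_1$. Each of these admits a contraction
  from~$\ell_2$ with dense range. Together, these contractions map the
  $\ell_2$-sum of their domains onto a dense subspace of~$C_0(L_0)$.

  (ii). The retraction $\pi(\xi)=\min(D\cap[\xi,\omega_1))$ is continuous,
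  because it is locally constant off~$D$ and satisfies
  $\xi\le\pi(\xi)\le\beta$ whenever $\xi\le\beta\in D$. Hence we can take
  $E_Df=f\circ\psi^{-1}\circ\pi$.

  The complement of~$D$ is the disjoint union of the open sets
  $G_\beta=\{\xi<\beta:\pi(\xi)=\beta\}$ for $\beta\in D$, so $\ker R_D$
  is the $c_0$-sum of the spaces~$C_0(G_\beta)$. A non-empty~$G_\beta$ has
  the form $[\gamma,\beta)$, where $\gamma$ is zero or a successor.
  Therefore $g\mapsto(g-g(\beta))\one_{G_\beta}$ is a projection
  of~$C[0,\beta]$ onto~$C_0(G_\beta)$ of norm at most two. The direct sum
  of these projections, with zero on the remaining summands, projects
  $C_0(L_0)$ onto a copy of~$\ker R_D$.
\end{proof}

\begin{lemma}\label{lem:wcg}
  No operator from~$X$ into a weakly compactly generated space is bounded
  below.
\end{lemma}
\begin{proof}
  Assume that $S\colon X\to Y$ is bounded below, where $Y$ is the closed
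  span of a weakly compact set~$W$. The Hahn--Banach Theorem gives a
  bounded net $(y^*_\alpha)_{\alpha<\omega_1}$ in~$Y^*$ with
  $S^*y^*_\alpha=\delta_\alpha$. Let $y^*$ be a cluster point of it, so
  that $S^*y^*=0$. By Lemma~\ref{lem:kaplansky}, there is a countable
  set~$A$ such that some net in $\{y^*_\alpha:\alpha\in A\}$ converges
  to~$y^*$ pointwise on~$W$. Being bounded, this net converges weakly$^*$.
  Applying~$S^*$, we contradict~\eqref{eq:countable}.
\end{proof}

\begin{proof}[Proof of Theorem~{\normalfont\ref{thm:quotient}}]
  Let $K=T^*[B_{Y^*}]$, which is weakly$^*$ compact and spans~$T^*[Y^*]$.

  If $m|_K$ is continuous, take~$J$ from Proposition~\ref{prop:cont}. Then
  $V=JT^*$ is an injective operator from~$Y^*$ into a Hilbert space~$H$,
  and it is weak$^*$-to-weak continuous on~$B_{Y^*}$. By the
  Banach--Dieudonn\'e Theorem, a linear functional on~$Y^*$ which is
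  weakly$^*$ continuous on~$B_{Y^*}$ belongs to~$Y$. Hence $V^*$
  maps~$H^*$ into~$Y$, and its range is dense in~$Y$ because $V$ is
  injective. This proves~(I).

  Otherwise Proposition~\ref{prop:disc} gives a club~$D$ such that
  $\delta_\alpha\in T^*[Y^*]$ for each $\alpha\in D$. Then
  $\ker T\subseteq\ker R_D$, so $R_D=ST$ for some operator
  $S\colon Y\to X$ by the Open Mapping Theorem. Consequently $STE_D=I_X$
  and $Y\cong X\oplus\ker S$. The space $\ker S=T[\ker R_D]$ is a quotient
  of~$C_0(L_0)$, and thus Hilbert-generated, by Lemma~\ref{lem:club}. This
  proves~(II).

  The last assertion follows from Lemma~\ref{lem:wcg}. It shows that the
  two cases are exclusive, since an operator maps the unit ball of a
  Hilbert space onto a weakly compact set.
\end{proof}

\begin{proof}[Proof of Theorem~{\normalfont\ref{thm:character}}]
  Set $c(\alpha)=m(T^*\delta_\alpha)$. For each~$\xi$, choose
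  $g(\xi)<\omega_1$ so large that $[0,g(\xi)]$ contains the supports of the
  function~$T\one_{[0,\xi]}$ and of the measures~$T^*\delta_\alpha$ for
  $\alpha\le\xi$. Then
  \begin{equation}\label{eq:c}
    (T\one_{[0,\eta]})(\alpha)=(T^*\delta_\alpha)([0,\eta])=c(\alpha)
    \qquad(\alpha\le\xi,\ \eta\ge g(\xi)).
  \end{equation}
  Thus $c$ is continuous and, like every continuous scalar-valued function
  on~$[0,\omega_1)$, it is eventually constant. Let $\phi(T)$ be its
  eventual value.

  Put $h(F)=g(\max F)$, and let $\beta\in D_h$, so that $g(\xi)<\beta$
  whenever $\xi<\beta$. For $\eta<\beta$, we have
  $(T\one_{[0,\eta]})(\beta)=0$. For $\eta\ge\beta$, the function
  $T\one_{[0,\eta]}$ agrees with~$c$ on~$[0,\beta)$ by~\eqref{eq:c}, and
  hence at~$\beta$ by continuity. Therefore
  $T^*\delta_\beta=c(\beta)\delta_\beta$, which equals
  $\phi(T)\delta_\beta$ on a final segment of~$D_h$.

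  Uniqueness, linearity and multiplicativity all follow from the fact that
  two clubs intersect in a club, and clearly $\phi(I_X)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~{\normalfont\ref{thm:ideal}}]
  We follow the cycle of implications in~\cite{KKL}. Take a club~$D$ on
  which $T^*\delta_\alpha=\phi(T)\delta_\alpha$; in other words,
  \begin{equation}\label{eq:RT}
    R_DT=\phi(T)R_D.
  \end{equation}
  Since $T_{\alpha,\alpha}=\phi(T)$ on~$D$, and $D$ meets every club,
  (b) and~(c) are equivalent.

  (c)$\Rightarrow$(d). By~\eqref{eq:RT}, $T$ maps into~$\ker R_D$, so
  Lemma~\ref{lem:club}(ii) applies.

  (d)$\Rightarrow$(e). If $T=SR$ with $S\colon C_0(L_0)\to X$, then $T[X]$
  lies in the closure of the range of~$S$, which is Hilbert-generated by
  Lemma~\ref{lem:club}(i).

  (e)$\Rightarrow$(f) holds because Hilbert-generated spaces are weakly
  compactly generated, and (f)$\Rightarrow$(g) follows from
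  Lemma~\ref{lem:wcg}.

  (g)$\Rightarrow$(h). If $STR=I_X$, then $T$ is bounded below on
  $R[X]\cong X$.

  (h)$\Rightarrow$(c). By~\eqref{eq:RT}, we have $R_DTE_D=\phi(T)I_X$.

  Finally, each member of the proper ideal~$\mathscr{M}$ satisfies~(h), so
  $\mathscr{M}\subseteq\ker\phi$. Both have codimension one, and hence
  they are equal. Thus (a) and~(c) are equivalent.
\end{proof}

\end{document}
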